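# Optimal cascade defense by load-matched edge removal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intentional removal of nodes and edges after an attack can limit a cascade of overload failures, but the known removal rules are heuristic and the best attainable outcome has been unknown. We determine this optimum for random scale-free networks whose minimum degree grows as a power of the network size. It is attained by thinning the edges at random so that the traffic through each node matches its spare capacity. For degree exponent 3, tolerance $\lambda$ and typical distance $d$, the surviving fraction is $2\lambda/(d+1)$, up to the whole unattacked network. We prove that removing nodes alone cannot reach this value after a small attack, and that the standard edge-removal rule saves a vanishing fraction. For bounded average degree we bound the optimum within logarithmic factors.

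---

Networks with broad degree distributions are sensitive to the loss of their central nodes [1]. When the nodes carry traffic, the damage can spread far beyond the nodes that are hit, because rerouted traffic overloads other nodes and their failure forces further rerouting. Motter and Lai introduced a minimal model of this process [2]. Motter then proposed to stop it by *intentional removals* (IRs), made after the attack and before the cascade [3]. His rules remove either the least central nodes or the edges whose load has grown most, and they were supported by heuristic arguments and simulations.

Later work estimated the benefit of removing low-degree nodes [4] and searched numerically for the best single edge to remove [5]. Other defenses change the routing [6] or reinforce selected nodes [7], and so use more than removals. Closest in spirit to our method is the numerical observation that deleting edges between central nodes evens out the traffic and raises the throughput of an intact network [8]. To our knowledge, none of these studies determines how much of a large network IRs can save, or gives a defense with a proved guarantee.

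In this Letter we do both. Our main result is a formula for the optimum over all IRs, together with a polynomial-time defense that attains it. The defense uses edge removal to reshape the load distribution until it fits the capacities that the attack has left. We then show that it outperforms every strategy of Ref. [3]. The exact results concern networks with bounded typical distance. Networks with bounded average degree are treated at the end, where we obtain bounds only. All results are asymptotic in the network size, and none relies on simulation.

We use the dynamics of Ref. [3]. Every node sends one packet per unit time to every other node of its component. Packets follow shortest paths and split evenly at each branching point [9]. (The proofs also hold if a packet splits evenly among all its shortest paths.) The load $L_k$ is the amount of traffic that visits node $k$, endpoints included. In a component of $n$ nodes,

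$$L_k=2(n-1)+T_k,\qquad \sum_k L_k=\sum_{s\ne t}(D_{st}+1),\tag{1}$$

where $T_k$ is the transit load and $D_{st}$ is the distance from $s$ to $t$. The initial network $\mathcal W(0)$ has $N$ nodes, with capacities $C_k=\lambda L_k(0)$ and $\lambda\ge1$. The attack removes the $\lceil pN\rceil$ most loaded nodes, and we call the others *survivors*. A defense may then remove any nodes and edges. After that, all nodes with $L_k>C_k$ are removed, repeatedly, until none is overloaded. The outcome is $G=N'/N$, where $N'$ is the size of the largest final component.

For $\mathcal W(0)$ we take the scale-free network with given expected degrees [10]. Nodes $i$ and $j$ are joined independently with probability

$$q_{ij}=\min\{1,\kappa_0w_iw_j/N\},\qquad w_i=(N/i)^{1/(\gamma-1)},\tag{2}$$

where $\gamma>2$ is the degree exponent. The defender knows the $q_{ij}$. The minimum expected degree is of order $\kappa_0$, and we set

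$$\kappa_0=N^a,\qquad \frac1d<a<\frac1{d-1},$$

with an integer $d\ge2$. Thus $a$ can be arbitrarily small. The parameters $\gamma$, $a$, $\lambda$ and $0<p<1$ are fixed, and "whp" means with probability tending to 1 as $N\to\infty$.

Two facts will be used repeatedly. First, $\mathcal W(0)$ contains an Erdős–Rényi graph with edge probability $\kappa_0/N$, so whp its diameter is at most $d$ [11]. The total initial load is then at most $(d+1)N^2$. Since $pN$ attacked nodes each had at least the load of any survivor, every survivor satisfies

$$2(N-1)\le C_k\le BN,\qquad B=\lambda(d+1)/p.\tag{3}$$

Second, fix a constant $K$ and call a node *light* if $w_k\le K$ and *heavy* otherwise. At most $K^{1-\gamma}N$ nodes are heavy. Call a pair *close* if it is joined by a path of fewer than $d$ edges on light nodes. The expected number of close pairs is at most $N\sum_{j<d}(\kappa_0K^2)^j$, so whp there are $o(N^2)$ of them.

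List the survivors by decreasing capacity, $C_{(1)}\ge C_{(2)}\ge\cdots$. Let $n^*$ be the largest $n$, not exceeding the number of survivors, for which

$$C_{(1)}+\cdots+C_{(n)}\ge(d+1)\,n^2.\tag{4}$$

By Eq. (3), $n^*$ is of order $N$.

**Result 1.** *For every $\gamma>2$ and $\varepsilon>0$, whp no defense achieves $G>n^*/N+\varepsilon$. A randomized polynomial-time defense whp achieves $G\ge n^*/N-\varepsilon$, and no node fails after it is applied.*

The upper bound comes from counting traffic. Suppose that a final component has $n>n^*+\varepsilon N$ nodes. By Eq. (3), its heavy nodes carry at most $BK^{1-\gamma}N^2$ packets. Apart from these and the packets of close pairs, every packet visits at least $d+1$ nodes. The total load is therefore at least

$$(d+1)\left[n(n-1)-BK^{1-\gamma}N^2-o(N^2)\right].$$

The mean capacity in the component is at most the mean of $C_{(1)},\dots,C_{(n^*+1)}$, which is less than $(d+1)(n^*+1)$. Hence $n(n-n^*-2)\le[BK^{1-\gamma}+o(1)]N^2$. This is impossible once $BK^{1-\gamma}<\varepsilon^2$.

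To attain the bound, almost all the capacity of the retained nodes must be put to use. We will keep the edge $ij$ with a probability that makes its overall chance of being present proportional to $y_iy_j$, for suitable numbers $y_k$. The transit load on $k$ then becomes proportional to $y_k^2$. There are two difficulties. The $y_k$ depend on the network through the attack and the capacities, and a single overloaded node could start a cascade. We therefore need a load bound that holds for all choices of $y$ at once and at every retained node.

Give each pair of nodes an independent mark $u_{ij}$, uniform in $[0,1]$, and let $ij$ be an edge of $\mathcal W(0)$ when $u_{ij}\le q_{ij}$. Let $\rho=\rho(N)$ satisfy

$$\sigma\equiv\rho^d/N\ge\ln^2N,\qquad \rho^{d-1}\le N^{1-c},\tag{5}$$

for a constant $c>0$. For a node set $U$ and numbers $y_k\in(0,1]$, let $\Gamma(U,y)$ be the graph on $U$ with the edges $u_{ij}\le\rho y_iy_j/N$. All these graphs lie in the graph $\Gamma_1$ with the edges $u_{ij}\le\rho/N$. A *$d$-path* is a path with $d$ edges. A given pair is joined by at most $\sigma$ of them in $\Gamma_1$, on average.

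Such paths rarely overlap. Fix a $d$-path $P$ from $s$ to $t$. Consider another $d$-path from $s$ to $t$ that shares an edge with $P$ and has $j$ edges off $P$. Then $1\le j\le d-1$, and it has at most $j-1$ nodes off $P$. Given that $P$ is present, the expected number of such paths in $\Gamma_1$ is

$$\sum_{j=1}^{d-1}O(N^{j-1})(\rho/N)^j=O(N^{-c}).\tag{6}$$

The same bound holds for the $d$-paths that share an edge with $P$ and join one of at most $N$ prescribed pairs with no node on $P$, because such a path has at most $j-2$ interior nodes off $P$.

Let $R_{st}$ be the number of pairs of distinct $d$-paths from $s$ to $t$ in $\Gamma_1$ that share an edge. Call the pair $s,t$ *tangled* if $R_{st}>\sigma/\ln N$. By Eq. (6) and Markov's inequality, a given pair is tangled with probability $O(N^{-c}\ln N)$.

**Lemma.** *Fix $\eta,y_0>0$, and give each node a fixed menu of $O(1)$ allowed values $y_k\in[y_0,1]$. Whp the following holds for every $U$ with $|U|\ge\eta N$ and every allowed $y$. In polynomial time one can delete at most $\eta N$ nodes from $\Gamma(U,y)$ to obtain a graph $\Gamma'$ such that:*

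*(i) $\Gamma'$ has diameter at most $d$;*

*(ii) in any network containing $\Gamma'$, the traffic between untangled pairs that travels along $d$-paths of $\Gamma'$ puts on each node $k$ of $\Gamma'$ a transit load of at most*

$$(1+\eta)(d-1)\,|U|^2\,\frac{y_k^2}{\sum_{j\in U}y_j^2}.\tag{7}$$

*Proof.* We prune the graph and control the pruning by a union bound, as is usual in resilience arguments for random graphs [12]. Put $\nu=|U|/N$ and $S=N^{-1}\sum_Uy_j^2\ge\eta y_0^2$. Choose $0<\zeta<1/3$ with $(1+\zeta)^d/(1-3\zeta)\le1+\eta$. Let $m=\lceil\delta N\rceil$, where $\delta<\eta/10$ is sufficiently small in terms of $\zeta$, $\eta$ and $y_0$.

First delete every node $i$ that violates one of the inequalities

$$\sum_{j\sim i}y_j\le(1+\zeta)\rho Sy_i,\qquad \sum_{j\sim i}\frac1{y_j}\le(1+\zeta)\rho\nu y_i,\tag{8}$$

where $j$ runs over the neighbors of $i$ in $\Gamma(U,y)$. Fix $U$, $y$ and $m$ nodes, and sum one of the inequalities over these nodes. The left side is a sum of independent bounded terms. The right side is of order $\rho N$ and is at least $1+\zeta$ times the mean of the left side. By the Chernoff bound, the summed inequality fails with probability $e^{-\Omega(\rho N)}$. There are only $e^{O(N)}$ choices of $U$, $y$ and the $m$ nodes. So whp this step always deletes fewer than $2m$ nodes.

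Next, as long as some remaining pair $s,t$ is joined in the remaining graph by fewer than

$$(1-2\zeta)\,\sigma S^{d-1}y_sy_t\tag{9}$$

$d$-paths, delete both $s$ and $t$. Suppose that this happens $m$ times, and let $Z$ be the set of all nodes deleted up to that moment, so that $|Z|\le4m$. Let $X$ count the $d$-paths of $\Gamma(U,y)$ that join one of the $m$ pairs and have their interior in $U\setminus Z$. Each such path was still present when its pair was deleted. Hence $X<(1-2\zeta)\sigma S^{d-1}\sum y_sy_t$, with the sum over the $m$ pairs.

Now regard $U$, $y$, $Z$ and the $m$ disjoint pairs in $Z$ as fixed. Then

$$\langle X\rangle\ge\sigma\left[(S-4m/N)^{d-1}-O(1/N)\right]\sum y_sy_t\ge(1-\zeta)\,\sigma S^{d-1}\sum y_sy_t .$$

Janson's inequality [13] states that $\Pr(X\le\langle X\rangle-x)\le e^{-x^2/2\Delta}$. Here $\Delta$ is the expected number of ordered pairs of counted paths, equal or distinct, that share an edge. Both forms of Eq. (6) together give $\Delta\le[1+o(1)]m\sigma$. The required deviation $x$ is of order $m\sigma$, so its probability is $e^{-\Omega(\sigma N)}$. There are $e^{O(N\ln N)}$ choices of the fixed data, and $\sigma\ge\ln^2N$. So whp the second step always stops before $m$ pairs are deleted.

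Let $\Gamma'$ be what remains. At most $4m\le\eta N$ nodes have been deleted. Every pair in $\Gamma'$ is joined by at least the number (9) of $d$-paths, which proves (i).

For (ii), suppose that the packet of an untangled pair $s,t$ uses a $d$-path of $\Gamma'$. Then all $d$-paths from $s$ to $t$ in $\Gamma'$ are shortest paths. Their number minus $R_{st}$ is a lower bound on the number of distinct first edges among them. The packet therefore splits at $s$ into at least $(1-3\zeta)\sigma S^{d-1}y_sy_t$ equal parts, and no path carries more than one part.

By induction from Eq. (8), the sum of $1/y_s$ over all walks of $j\ge1$ steps from $k$ in $\Gamma'$, with $s$ the end of the walk, is at most $(1+\zeta)^j\rho^jS^{j-1}\nu y_k$. A $d$-path with $k$ in its interior consists of two walks from $k$, of lengths $j$ and $d-j$. Summing over $j=1,\dots,d-1$ bounds the transit load by

$$(d-1)\,\frac{(1+\zeta)^d\rho^dS^{d-2}\nu^2y_k^2}{(1-3\zeta)\,\sigma S^{d-1}} .$$

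Since $\rho^d=\sigma N$, this is at most the quantity (7). ∎

We can now give the defense and complete the proof of Result 1. Take $\varepsilon$ small, $\eta=\varepsilon/8$ and $\rho=(N\ln^2N)^{1/d}$. Then Eq. (5) holds and $\rho\ll\kappa_0$.

1. Keep the set $U_0$ of the $n_0=\lfloor n^*-\varepsilon N/2\rfloor$ survivors of largest capacity. Define their *spare capacities* $s_k=C_k-2n_0$.
2. Let $y_k^2$ be $s_k/(BN)$, rounded down to an integer power of $1+\eta$. Keep each edge $ij$ within $U_0$ with probability $\rho y_iy_j/(Nq_{ij})$.
3. Remove the exceptional nodes specified below, and prune the rest as in the Lemma.

In Step 2 the defender draws a mark $u_{ij}$, uniform in $[0,q_{ij}]$, for each edge of $\mathcal W(0)$, and keeps exactly $\Gamma(U_0,y)$. Equation (3) and $n_0\le(1-p)N$ give $pN\le s_k\le BN$, so the $y_k$ come from a fixed finite menu. The mean capacity in $U_0$ is at least $(d+1)n^*$, and therefore

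$$\sum_{k\in U_0}s_k\ge n_0\left[(d+1)n^*-2n_0\right]\ge(1+\varepsilon/2)(d-1)\,n_0^2.\tag{10}$$

Let $Q_k$ be the number of tangled ordered pairs that are joined by a $d$-path of $\Gamma_1$ through $k$. Node $k$ is *exceptional* if $Q_k>N/\ln N$. By Eq. (6), the number of $d$-paths joining a given pair in $\Gamma_1$ has second moment $O(\sigma^2)$. The Cauchy–Schwarz inequality gives

$$\Big\langle\sum_kQ_k\Big\rangle=O\big(N^2\sigma\sqrt{N^{-c}\ln N}\big)=O(N^{2-c/3}).$$

So whp only $o(N)$ nodes are exceptional. Let $U$ be $U_0$ without them, and let $\Gamma'$ be the graph that the Lemma gives for $U$ and $y$. It is connected and has at least $n^*-\varepsilon N$ nodes.

It remains to check each node $k$ of $\Gamma'$. Its endpoint load is less than $2n_0$. Since all distances are at most $d$, its transit load has three parts.

- Pairs at distance less than $d$ contribute $O(\rho^{d-1})=o(N)$, because whp all degrees in $\Gamma_1$ are at most $2\rho$.
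- Tangled pairs at distance $d$ contribute at most $Q_k=o(N)$.
- By Eqs. (7) and (10), the other pairs contribute at most $[(1+\eta)^2/(1+\varepsilon/2)+o(1)]\,s_k$.

We have $(1+\eta)^2<1+\varepsilon/2$ and $s_k\ge pN$, so the sum is less than $s_k$ for large $N$. Thus $L_k<C_k$ at every node, and Result 1 is proved.

The proof used only $\kappa_0/N\le q_{ij}\le\kappa_0w_iw_j/N$, so Result 1 also covers networks with communities or degree correlations within these limits. The defense also works against an *arbitrary* attack on $pN$ nodes. Running it with each $C_k$ replaced by its lower bound $2\lambda(N-1)$ gives $G\ge\min\{1-p,\,2\lambda/(d+1)\}-\varepsilon$.

We now compare this defense with those of Ref. [3]. The comparison is explicit for the exponent $\gamma=3$ used there, and for a range of smaller exponents. Put $\varphi(g)=(1-g)\ln[1/(1-g)]$.

**Result 2.** *Let $\gamma=3$, or let $2<\gamma<3$ and $a>(\gamma-2)/(\gamma-1)$. Whp:*

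*(a) the optimal defense gives*

$$G=\min\Big\{1-p,\ \frac{2\lambda}{d+1}\Big\}+o(1);\tag{11}$$

*(b) every defense that removes only nodes gives $G\le g_0+o(1)$, where $g_0$ is the unique root in $(0,1)$ of*

$$(d-1)\,g^2=2(\lambda-g)\,\varphi(g);\tag{12}$$

*(c) the edge-removal rule of Ref. [3], with any fixed value of its parameter $\xi$, gives $G=o(1)$.*

Part (b) covers the four node strategies of Ref. [3] with any removed fraction, the undefended cascade, and any other way of choosing nodes. Because $\varphi(g)<g$, Eq. (12) implies $g_0<2\lambda/(d+1)$. The new defense is therefore strictly better whenever $p<1-g_0$. For small $p$ the values are:

| $\lambda$ | $d$ | Optimal defense | Any node removal |
|---|---|---|---|
| 1.5 | 2 | $1-p$ | $<0.74$ |
| 1.5 | 3 | $0.75$ | $<0.58$ |
| 2 | 3 | $1-p$ | $<0.69$ |

In terms of tolerance the gain is unbounded. The new defense loses only $o(N)$ survivors as soon as $\lambda\ge(d+1)/2$. With node removal, reaching $G=1-x$ requires a $\lambda$ that diverges at least as $1/[x\ln(1/x)]$. For $d=3$ and $p<0.01$, saving 99% of the network takes $\lambda>22$ with node removal, while $\lambda=2$ suffices for the new defense.

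All three parts rest on the fact that the hubs initially carry almost all the transit traffic. Precisely, for every fixed $K$, whp

$$\sum_{k\ \mathrm{light}}T_k(0)=o(N^2).\tag{13}$$

For $\gamma<3$ and $a>(\gamma-2)/(\gamma-1)$, there are $h=\lfloor N(\kappa_0/N)^{\gamma-1}\rfloor\to\infty$ nodes with $w_i\ge N/\kappa_0$, and they are adjacent to every node. Each nonadjacent pair thus splits its packet among at least $h$ common neighbors. Light nodes whp have degree $O(\kappa_0)$. Their transit load is therefore $O(\kappa_0^2/h)=O\big(N(\kappa_0/N)^{3-\gamma}\big)=o(N)$, which gives Eq. (13).

For $\gamma=3$ we have $w_i^2=N/i$, so $N^{-1}\sum_iw_i^2\le1+\ln N$. Fix $K'$ and a pair with $w_s,w_t\le K'$. The expected number of paths from $s$ to $t$ with fewer than $d$ edges is $O(\kappa_0^{d-1}N^{-1}\ln^{d-2}N)=o(1)$. The expected number of $d$-paths with a light interior node is $O(\kappa_0^dN^{-1}\ln^{d-2}N)$.

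Choose $\beta>0$ so small that $\rho=\kappa_0N^{2\beta}$ satisfies Eq. (5). Consider the $d$-paths from $s$ to $t$ whose interior weights are all at most $N^\beta$. Their number has mean

$$\mu=[1+o(1)]\,w_sw_t\,\kappa_0^dN^{-1}(2\beta\ln N)^{d-1}.$$

Their edges have probability at most $\rho/N$, so Eq. (6) applies. It shows that the variance of this number is $O(\mu)$, and that the expected number of pairs of these paths sharing an edge is $o(\mu)$. With probability $1-o(1)$, then, $D_{st}=d$ and these paths have at least $\mu/2$ distinct first edges. In that case no path carries more than $2/\mu$ of the packet, and the expected transit load that it puts on light nodes is $O(1/\ln N)$.

When the diameter is at most $d$, no packet contributes more than $d-1$. So the pairs with $w_s,w_t\le K'$ contribute $o(N^2)$ in total, and the other pairs contribute at most $2(d-1)N^2/K'^2$. Since $K'$ is arbitrary, Eq. (13) follows.

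Heavy survivors have total load at most $BK^{1-\gamma}N^2$, and $K$ is arbitrary. So Eq. (13) also holds with the sum taken over all survivors. The $n$ largest surviving capacities then sum to $2\lambda Nn+o(N^2)$, and Result 1 gives part (a).

For part (c), recall that the rule of Ref. [3] removes edges until each remaining edge carries at most $\xi$ times its initial load. A component of $n$ nodes has total edge load at least $n(n-1)$. Initially, a packet that crosses an edge between two survivors either makes a single hop or is in transit at one end of that edge. If $\mathcal W(0)$ has $E$ edges, the total initial load on such edges is thus at most $2E+2\sum_{\mathrm{survivors}}T_k(0)=o(N^2)$. Hence $n=o(N)$ even before any node fails.

For part (b), the point is that an induced subgraph inherits transit loads proportional to $w_k^2$, whereas the surviving capacities are nearly equal. Define

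$$\Phi(g)=\frac{2(\lambda-g)\varphi(g)}{(d-1)g^2}.$$

Since $\varphi$ is concave and $\varphi(0)=0$, the function $\Phi$ decreases strictly from $\infty$ to $0$ on $(0,1)$. Thus $g_0$ is well defined by $\Phi(g_0)=1$.

Suppose that only nodes are removed and that a final component has $n=gN$ nodes, with $g_0\le g\le1-p$. This component is an induced subgraph of $\mathcal W(0)$. Let $U$ be its set of light nodes. Apply the Lemma with $\rho=\kappa_0K^2$ and $y_k=w_k/K$, for which $\Gamma(U,y)$ is exactly the subgraph of $\mathcal W(0)$ induced on $U$. Let $\theta=K^{1-\gamma}+\eta$ be small. The implied constants below do not depend on $K$ or $\eta$.

At most $\theta N$ nodes of the component lie outside $\Gamma'$, and by Eq. (3) they carry $O(\theta)N^2$ packets. Close pairs and tangled pairs number $o(N^2)$. By part (i) of the Lemma, all other traffic travels along $d$-paths of $\Gamma'$. Let $T'_k$ be the transit load that this traffic puts on $k$, and let $\pi_k=w_k^2/\sum_Uw_j^2$. Then

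$$\sum_{k\in U}T'_k\ge[1-O(\theta)](d-1)n^2,\qquad T'_k\le(1+\eta)(d-1)n^2\pi_k .$$

Since no node is overloaded, we also have $T'_k\le2(\lambda N-n)+\lambda T_k(0)$. Put $\tau=2(\lambda N-n)/[(d-1)n^2]$, which is $O(1/N)$. These three inequalities and Eq. (13) give

$$\sum_{k\in U}\min\{\pi_k,\tau\}\ge1-O(\theta).\tag{14}$$

Because the $\pi_k$ sum to 1, it follows that $\sum_U\max\{\pi_k-\tau,0\}=O(\theta)$. Let $r$ be the node of $U$ that has exactly $\lceil\sqrt\theta N\rceil$ nodes of larger weight in $U$. Then $\pi_r\le\tau+O(\sqrt\theta)/N$, and those nodes of larger weight contribute $O(\sqrt\theta)$ to the sum (14).

The other $n_1=[g-O(\sqrt\theta)]N$ nodes of $U$ have distinct indices $k\ge r$, so $r\le r_1\equiv N-n_1+1$. For $\gamma\le3$ they satisfy $\pi_k/\pi_r=(r/k)^{2/(\gamma-1)}\le r/k$. The sum of these ratios is therefore at most

$$\sum_{j=0}^{n_1-1}\frac{r}{r+j}\le\sum_{j=0}^{n_1-1}\frac{r_1}{r_1+j}\le1+r_1\ln\frac N{r_1}=N\big[\varphi(g)+O(\sqrt\theta)\big].$$

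Equation (14) now gives $\Phi(g)=N\tau\varphi(g)\ge1-O(\sqrt\theta)$. Since $\theta$ is arbitrarily small, $g\le g_0+o(1)$. This completes the proof of Result 2.

We finally turn to constant $\kappa_0$, the regime simulated in Ref. [3]. The network may now be disconnected. Loads are computed within components, and $\bar D$ denotes the initial mean distance between connected nodes.

**Result 3.** *For any network with $E$ edges and any defense, a final component of $n\ge2$ nodes satisfies*

$$(n-1)\ln(n-1)\le\frac\lambda p\,(\bar D+1)\,N\ln(1+2E/n).\tag{15}$$

*In the ensemble (2), with $\kappa_0$ a sufficiently large constant and $p$ sufficiently small, whp some defense achieves $G=\Omega(1/\ln^2N)$ for every $\lambda\ge1$ and every attack on $pN$ nodes.*

To prove Eq. (15), let $\kappa_k$ be the degree of $k$ in the final component, and fix a source $s$. The weights $\prod_{k\in P}(\kappa_k+1)^{-1}$ of the paths $P$ from $s$ sum to at most 1. Indeed, they are probabilities for a walk that, at each node, chooses uniformly between stopping and moving to one of the neighbors. The path of a packet sent from $s$ to a uniformly random target has entropy at least $\ln(n-1)$. By Gibbs' inequality, the mean of $\sum_{k\in P}\ln(\kappa_k+1)$ over that path is at least $\ln(n-1)$. Summing over $s$ gives

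$$\sum_kL_k\ln(\kappa_k+1)\ge n(n-1)\ln(n-1).$$

As in Eq. (3), $L_k\le\lambda(\bar D+1)N/p$. Concavity of the logarithm then yields Eq. (15).

For the lower bound we use a theorem of Draganić, Krivelevich and Nenadov [14], in the following special case. There is an $\alpha>0$ such that, for every large constant $\kappa_0$, the Erdős–Rényi graph with edge probability $\kappa_0/N$ whp has this property. Let $F$ have at most $\alpha N$ nodes and arise from a graph of maximum degree at most 4 by replacing each edge with a path of at least $\ln N$ edges. Then every two-coloring of the edges of the random graph contains a monochromatic copy of $F$.

Start from the cube-connected cycles on $b$ nodes [15]. This graph is cubic and vertex-transitive, has diameter $O(\ln b)$, and exists for values of $b$ spaced by bounded factors. Replace each edge by a path of $\ell=\lceil\ln N\rceil$ edges, obtaining a graph $F_0$ with $n=\Theta(b\ell)=o(N)$ nodes. Let $F$ be $F_0$ with a pendant path of $\lceil\alpha N/2\rceil$ edges.

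Color an edge red if it touches an attacked node, and blue otherwise. For $p<\alpha/5$ no copy of $F$ is red, since $F$ has $\alpha N/4$ disjoint edges. So a copy survives the attack. Its nodes belonged to a component of more than $\alpha N/2$ nodes, and hence have capacity at least $\alpha N$. The defense keeps only $F_0$.

Every shortest path in $F_0$ visits $O(\ln N)$ of the $b$ branch nodes. By symmetry, each branch node has load $O(n^2\ln N/b)=O(n\ln^2N)$. A packet that visits an interior node of a subdivided edge either passes through both ends of that edge or is one of the $O(\ell n)$ packets that start or end inside it. All loads are thus $O(n\ln^2N)$. No node fails when $n$ is a small constant times $N/\ln^2N$, which proves Result 3.

Scale-free networks with bounded average degree have $\bar D=O(\ln\ln N)$ for $2<\gamma<3$, and $\bar D=O(\ln N/\ln\ln N)$ for $\gamma=3$ [10]. With these scalings, Eq. (15) forces $G\to0$ for every defense at fixed $p$ and $\lambda$. The substantial values of $G$ found in simulations at $\gamma=3$ therefore cannot persist as $N\to\infty$ at fixed degrees. For $2<\gamma<3$, large $\kappa_0$ and small $p$, the optimum lies between the orders $1/\ln^2N$ and $(\ln\ln N)^2/\ln N$. We have not closed this gap, and we have not determined the optimum for constant $\kappa_0$ and $\gamma>3$.

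In summary, when typical distances are bounded, the only limit on cascade defense by intentional removals is the balance (4) between total traffic and total surviving capacity. Random edge thinning reaches this limit by making each node's transit load proportional to its spare capacity. When the hubs carried most of the traffic before a small attack, no choice of nodes to remove can do the same. In that case a tolerance $\lambda=(d+1)/2$ is enough to keep almost every unattacked node in operation.

---

[1] R. Albert, H. Jeong, and A.-L. Barabási, Nature (London) **406**, 378 (2000).

[2] A. E. Motter and Y.-C. Lai, Phys. Rev. E **66**, 065102 (2002).

[3] A. E. Motter, Phys. Rev. Lett. **93**, 098701 (2004).

[4] L. Zhao, K. Park, Y.-C. Lai, and N. Ye, Phys. Rev. E **72**, 025104 (2005).

[5] D. Witthaut and M. Timme, Phys. Rev. E **92**, 032809 (2015). This work uses the version of the model in which edges are overloaded.

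[6] M. Schäfer, J. Scholz, and M. Greiner, Phys. Rev. Lett. **96**, 108701 (2006).

[7] B. Jhun *et al.*, arXiv:2208.00133 (2022).

[8] G.-Q. Zhang, D. Wang, and G.-J. Li, Phys. Rev. E **76**, 017101 (2007); Z. Liu *et al.*, *ibid.* **76**, 037101 (2007). For the design of capacitated subnetworks under shortest-path routing as an optimization problem, see M. Chimani and M. Ilsen, arXiv:2605.06319 (2026).

[9] K.-I. Goh, B. Kahng, and D. Kim, Phys. Rev. Lett. **87**, 278701 (2001).

[10] F. Chung and L. Lu, Proc. Natl. Acad. Sci. U.S.A. **99**, 15879 (2002); Internet Math. **1**, 91 (2003). Reference [3] prescribes the degrees exactly, rather than their expected values.

[11] B. Bollobás, Trans. Am. Math. Soc. **267**, 41 (1981). For fixed $d$, the random graph with edge probability $q$ whp has diameter at most $d$ if $(Nq)^d/N-2\ln N\to\infty$.

[12] B. Sudakov and V. H. Vu, Random Struct. Algorithms **33**, 409 (2008).

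[13] S. Janson, T. Łuczak, and A. Ruciński, *Random Graphs* (Wiley, New York, 2000), Theorem 2.14.

[14] N. Draganić, M. Krivelevich, and R. Nenadov, *Rolling backwards can move you forward: on embedding problems in sparse expanders*, arXiv:2007.08332, Theorem 1.

[15] F. P. Preparata and J. Vuillemin, Commun. ACM **24**, 300 (1981).
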